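\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}

\title{Moduli Spaces of Arrangements of Projective Lines with Many Multiple Points
\footnotetext{Mathematics Subject Classification. 14N20, 32S22, 52C35.\\
Key words and phrases: line arrangements, moduli spaces, Zariski tuples, polynomial partitioning.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of components of the moduli space of an arbitrary complex line arrangement in terms of the numbers of multiple points on its lines. If each of the $n$ lines has at least $k$ multiple points, there are at most $\exp(C_\varepsilon nk^{\varepsilon-1}\log^6n)$ components. If $k\ge\delta n$, there are at most $\exp((\delta^{-1}\log n)^C)$. The same bounds hold for the number of topological types and of fundamental groups with the given lattice. We also construct such lattices with $k^{cn/k}$ topological types, so the exponent of $k$ is optimal.
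\end{abstract}

\section{Introduction}

Let $\A=\{L_1,\dots,L_n\}$ be a \emph{line arrangement}, that is, a set of distinct lines in $\CP$. Its \emph{intersection lattice} $L(\A)$ records which of the lines are concurrent. A \emph{multiple point} is a point on at least three of them. The \emph{topological type} of $\A$ is the homeomorphism type of the pair $(\CP,\bigcup L_i)$.

A basic problem is to measure how much of the topology is determined by the lattice. Randell \cite{Ra} proved that the topological type is constant in a connected family with constant lattice. Jiang and Yau \cite{JY} and Nazir and Yoshinaga \cite{NY} used this to find classes of lattices which determine the topology. In the other direction, Rybnikov \cite{Ry} found two arrangements with the same lattice whose complements have different fundamental groups.

By Randell's theorem, the ambiguity is controlled by the \emph{moduli space}
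\[
\mathcal M_\A=\mathcal R_\A/PGL(3,\C),\qquad
\mathcal R_\A=\{\mathcal B\in((\CP)^*)^n\mid L(\mathcal B)=L(\A)\}.
\]
Let $N(\A)$ be the number of irreducible components of $\mathcal R_\A$, or equivalently of $\mathcal M_\A$. At most $N(\A)$ topological types, and hence at most $N(\A)$ fundamental groups, have the lattice $L(\A)$. The moduli spaces of up to 9 lines are described in \cite{NY,Ye}. Amram, Teicher and Ye \cite{ATY} treated 10 lines with a quadruple point and found up to four components. Guerville-Ball\'e and Viu-Sos \cite{GV} gave a bound which is computed from an order of construction of the lines. In terms of $n$ alone, B\'ezout's theorem gives $N(\A)\le 27^n$.

The classification in \cite{ATY} reduces to arrangements with at least three multiple points on each line. We ask what happens when three is replaced by a large number. Let $k_L$ be the number of multiple points on $L\in\A$, and put
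\[
h(\A)=\sum_{L\in\A}\frac1{k_L+1}.
\]
For every arrangement of $n\ge3$ lines and every $\varepsilon>0$ we prove (Theorems \ref{thm:A} and \ref{thm:B})
\begin{align}
\log N(\A)&\le C_\varepsilon\,(\log n)^6\sum_{L\in\A}(k_L+1)^{\varepsilon-1},\label{eq:A}\\
\log N(\A)&\le \big(h(\A)\log n\big)^C.\label{eq:B}
\end{align}
Thus the exponential bound drops to a quasi-polynomial one when $h(\A)$ is bounded. This covers all 3-nets. For bounded multiplicities, it also covers every arrangement with nontrivial monodromy on the first cohomology of the Milnor fiber, and every possible counterexample to Terao's conjecture (Corollary \ref{cor:classes}). Conversely, there are lattices with all $k_L\ge k$ which carry $k^{cn/k}$ topological types (Theorem \ref{thm:lower}). So the exponent $-1$ in \eqref{eq:A} cannot be lowered, and \eqref{eq:B} is optimal up to the value of $C$.

Both bounds come from a structure theorem. One can select very few lines of $\A$ so that, in every realization of the lattice, all other lines are obtained from them by a short ruler construction. If all $k_L\ge\delta n$, then $(\delta^{-1}\log n)^C$ lines suffice. These lines must be chosen close to each other in a suitable sense, and we find them by polynomial partitioning.

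The closest earlier result is that of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}, which gives $\dim\mathcal M_\A=O(n/k)$ when all $k_L\ge k$. It is infinitesimal and does not bound the number of components. The use of cell decompositions to find small dense subconfigurations goes back to Solymosi \cite{So}, and Currier, Solymosi and Yu \cite{CSY} combined it with \cite{DGOS} to prove rigidity results. Propagation from dense clusters was used for codes in \cite{DSW}. Our treatment of complex lines as planes in $\R^4$ borrows from Solymosi and Tao \cite{ST}, Zahl \cite{Za} and Walsh \cite{Wa}. For real arrangements of bounded multiplicity with quadratically many triple points, the recent preprint \cite{Cu} places a positive proportion of the dual points on a cubic. Our theorems assume neither reality nor bounded multiplicity.

The bounds have two limitations. Because of the logarithmic factor, \eqref{eq:A} gives nothing new when the $k_L$ are bounded. We also do not decide whether $N(\A)$ is polynomial in $n$ when $h(\A)$ is bounded.

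Section 2 collects definitions and known results. Section 3 reduces the problem to one about systems of concurrent triples. Sections 4 and 5 prove \eqref{eq:A} and \eqref{eq:B}. Section 6 contains the examples.

\section{Preliminaries}

Throughout, $\A$ has $n\ge3$ lines. The letters $c,C$ denote positive constants which may change from line to line.

\begin{Def}
For $S\subset\A$, let $S^+$ consist of $S$ and of all $L\in\A$ which contain two distinct points, each lying on two lines of $S$. We say that $S$ \emph{generates $K\subset\A$ in $t$ steps} if $K$ is contained in the set obtained from $S$ by applying this operation $t$ times.
\end{Def}

This notion depends only on the lattice.

\begin{Def}
A \emph{triple} is a set of three concurrent lines of $\A$, and their common point is its \emph{center}. A \emph{triple system} is a set $H$ of triples in which any two triples with the same center are disjoint. We write $e(H)$ for the number of triples, $v(H)$ for the number of lines occurring in them, and $d(H)=e(H)/v(H)$ if $H\ne\emptyset$.

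We say that $H$ is \emph{$(\rho,t)$-good} if some nonempty set $K$ of lines of $H$ is generated in $t$ steps by at most $\rho|K|$ lines.
\end{Def}

In a triple system two lines lie in at most one common triple, so $e(H)\le v(H)^2/6$. The triples containing a given line have distinct centers.

We choose a general line at infinity and identify $\C^2$ with $\R^4$. Each $L\in\A$ becomes a real plane, whose complexification we denote by $\widehat L\subset\C^4$. Two of these planes have at most one common point, and if they meet, they span $\C^4$. We say that a triple lies on a variety, or that a polynomial vanishes on it, if this holds for its center.

We will use four known results.

\begin{thm}[B\'ezout's inequality, see {\cite[Section 12.3]{Fu}}]\label{thm:bez}
A subset of $\C^s$ defined by polynomials of degree at most $D$ has at most $D^s$ irreducible components.
\end{thm}

A real polynomial \emph{bisects} a finite multiset if it is positive on at most half of it and negative on at most half of it.

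\begin{thm}[Stone--Tukey and Guth--Katz, see {\cite[Section 4]{GK}}]\label{thm:gk}
\begin{enumerate}
\item[(a)] Given $M$ finite multisets in $\R^a$, every vector space of real polynomials of dimension $M+1$ contains a nonzero polynomial bisecting all of them.
\item[(b)] For a finite multiset $X\subset\R^a$ and $E\ge1$, there is a nonzero polynomial $g$ of degree at most $E$ such that each \emph{cell}, that is, each connected component of $\{g\ne0\}$, contains $O_a(|X|/E^a)$ points of $X$.
\end{enumerate}
\end{thm}

\begin{thm}[see \cite{BB}]\label{thm:cross}
Let $g$ be a real polynomial of degree at most $E$ on $\R^a$, where $E\ge 1$. Then $\{g\ne0\}$ has $O_a(E^a)$ connected components. If $a=2$ and $f\ne0$ has degree at most $D$, then $\{f=0,\ g\ne0\}$ has $O(D(D+E))$ connected components.
\end{thm}

\begin{thm}[\cite{Ch} and {\cite[Corollaire 3]{CP}}]\label{thm:hilb}
Let $W\subset\C^4$ be a reduced variety of pure dimension $a$ and degree $\Delta$. Let $r_W(\nu)$ be the dimension of the space of restrictions to $W$ of polynomials of degree at most $\nu$.
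\begin{enumerate}
\item[(a)] We have $r_W(\nu)\le\Delta\binom{\nu+a}{a}$.
\item[(b)] Suppose that $W$ is a union of irreducible components of a variety defined by polynomials of degree at most $G$, and put $m=(4-a)(G-1)$. Then $r_W(\nu)\ge\Delta\binom{\nu+a-m}{a}$ for $\nu>m$.
\end{enumerate}
\end{thm}

\section{Arrangements with few generating lines}

We first show that a short construction from few lines limits the number of components.

\begin{lemma}\label{lem:count}
If $s$ lines generate $\A$ in $t$ steps, then $N(\A)\le(3\cdot4^t)^{3s}$.
\end{lemma}

\begin{proof}
Assign a vector of three variables to each of the $s$ lines. When a new line joins $L_a\cap L_b$ to $L_c\cap L_d$, assign to it $(\ell_a\times\ell_b)\times(\ell_c\times\ell_d)$, where $\ell_i$ is the vector of $L_i$. All resulting vectors have degree at most $4^t$.

Let $Z\subset\C^{3s}$ be defined by the determinants of all triples of $\A$. Let $Z^\circ\subset Z$ be the open subset on which the vectors are pairwise independent and all other determinants are nonzero. There is a natural morphism $Z^\circ\to\mathcal R_\A$. It is surjective, because the construction works in every realization of the lattice. Now apply Theorem \ref{thm:bez} to $Z$.
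\end{proof}

A line is constructed from two triples in which both other lines are known. The next lemma shows that many triples with one known line are almost as useful.

\begin{lemma}\label{lem:link}
Let $H$ be a triple system, $K\subset\A$ and $q>0$. Suppose that at most $u$ lines of $H$ lie outside $K$. Then there is a set $R$ of at most $Cu\log n/q$ lines such that $(K\cup R)^+$ contains every line which lies in at least $q$ triples of $H$ meeting $K$.
\end{lemma}

\begin{proof}
Put each line of $H$ outside $K$ into $R$ independently with probability $p=\min(1,C_1\log n/q)$. If $p=1$ we are done. Otherwise, let $L\notin K$ lie in at least $q$ triples meeting $K$. Each of them consists of $L$, a line of $K$ and a third line, and these third lines are distinct. For large $C_1$, Chernoff's inequality shows that two of the third lines belong to $K\cup R$, except with probability at most $1/(3n)$. In that case $L\in(K\cup R)^+$. Since $|R|\le2pu$ with probability at least $1/2$, some choice of $R$ works for all $L$.
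\end{proof}

Order the numbers $k_L$ as $k_1\le\dots\le k_n$, and put $\kappa(u)=k_{\lceil u/2\rceil}$.

\begin{lemma}\label{lem:reduce}
Let $U\subset\A$ consist of $u$ lines and suppose that $\kappa=\kappa(u)\ge100$. Assume that every triple system $H$ on lines of $U$ with $d(H)\ge\kappa/100$ is $(\rho,t)$-good. Then there is a set $R$ of at most $\rho u+Cu\log n/\kappa$ lines such that $(\A\setminus U)\cup R$ generates all but at most $3u/4$ lines of $\A$ in $t+1$ steps.
\end{lemma}

\begin{proof}
At each multiple point choose a maximal family of disjoint triples, and let $H_1$ be the union of these families. At each multiple point choose also one triple containing the at most two lines left over, and let $H_2$ be the set of these triples. Both are triple systems, and every $L$ lies in at least $k_L/2$ triples of one of them.

Start with $U'=U$. As long as $U'$ contains at least $\kappa u/100$ triples of $H_1$ or of $H_2$, these triples form a $(\rho,t)$-good system, and we remove the corresponding set $K$ from $U'$. The removed sets are disjoint. Hence their union is generated in $t$ steps by at most $\rho u$ lines.

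At the end, at most $24u/100<u/4$ lines lie in $\kappa/4$ or more triples of some $H_i$ contained in $U'$. Fewer than $u/2$ lines have $k_L<\kappa$. Every other line of $U'$ lies in at least $\kappa/4$ triples of some $H_i$ which meet $\A\setminus U'$. Apply Lemma \ref{lem:link} to $H_1$ and $H_2$ with $K=\A\setminus U'$.
\end{proof}

\section{Arrangements with arbitrary numbers of multiple points}

In this section we prove \eqref{eq:A}. The geometric input is that a triple system has small subsystems for which $e/v^2$ is almost as large as for the whole system.

\subsection{Small subsystems}

\begin{lemma}\label{lem:step}
For $0<\eta<1$ there is $B\ge2$ with the following property. If $d(H)\ge B$, then there are $s\in[2,B]$ and a nonempty $H'\subset H$ with
\[
d(H')\ge d(H)/s,\qquad v(H')\le s^{\eta-1}v(H).
\]
\end{lemma}

\begin{proof}
Write $e=e(H)$ and $v=v(H)$. Put $\Delta_4=1$. For $a=4,3,2$ in turn, choose an integer $E_a$ large in terms of $\Delta_a$ and $\eta$, and put $\Delta_{a-1}=2\Delta_a^2(E_a+\Delta_a)$. Put $\Delta_0=\Delta_1$, and take $B$ large in terms of all these numbers. Note that $e\ge v\ge B$.

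Let $a$ be minimal such that some irreducible variety $V\subset\C^4$ of dimension $a$ and degree at most $\Delta_a$ contains at least $e/\Delta_a$ triples of $H$. The variety $\C^4$ has this property.

If $V$ is a point, it contains at most $v$ triples. If $V$ is a curve, then at most one plane $\widehat L$ contains it and the others meet it in at most $\Delta_1$ points, so it contains at most $\Delta_1v$ triples. As $B>\Delta_1^2$, we conclude that $a\ge2$.

Put $E=E_a$. Choose $a$ coordinates which are algebraically independent on $V$, project the centers lying on $V$ to $\R^a$, and apply Theorem \ref{thm:gk}(b). The resulting polynomial $g$ does not vanish identically on $V$. Discard the triples on $V\cap\{g=0\}$ and, if $a=3$, those on the singular locus of $V$. They lie on irreducible varieties of dimension less than $a$ and of total degree at most $\Delta_a(E+\Delta_a)$. By the minimality of $a$, we have discarded at most $e/(2\Delta_a)$ triples.

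We claim that the remaining triples on $V$ can be divided into parts $Q$ such that
\begin{equation}\label{eq:parts}
\sum_Qe(Q)\ge e/C,\qquad e(Q)\le Ce/\sigma^2,\qquad \sum_Qv(Q)\le C\sigma v,
\end{equation}
where $\sigma\in\{E,E^2\}$ and $C\ge1$ depends only on $\Delta_a$. The first inequality is already proved.

Call a line $L$ \emph{flat} if $\widehat L\subset V$. By Theorem \ref{thm:cross}, a flat line occurs in $O(E^2)$ cells. Since $V$ is cut out by polynomials of degree at most $\Delta_a$, any other line meets $V$ inside a real plane curve of degree at most $\Delta_a$. It therefore occurs in at most $CE$ cells.

\paragraph{Case 1:} $a=4$. Take the cells as parts and $\sigma=E^2$.

\paragraph{Case 2:} $a=2$. There is at most one flat line. Take the cells as parts and $\sigma=E$.

\paragraph{Case 3:} $a=3$. The center of a remaining triple is a smooth point of $V$, so the triple contains at most one flat line. In each cell, order the triples so that those with the same flat line are consecutive, and cut the list into $E$ intervals of nearly equal length. Take the nonempty intervals as parts. Each has $O(e/E^4)$ triples. A line which is not flat occurs in at most $CE^2$ parts. Each of the $O(E^4)$ cuts creates at most one additional occurrence of a flat line. So the flat lines contribute $O(E^2v+E^4)=O(E^2v)$ to $\sum v(Q)$, and we take $\sigma=E^2$.

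\medskip
By \eqref{eq:parts}, some part $H'$ has $d(H')\ge d(H)/s$, where $s=C^2\sigma$. Then $v(H')=e(H')/d(H')\le C^5v/s$. This is at most $s^{\eta-1}v$ because $E$ is large.
\end{proof}

\begin{cor}\label{cor:small}
If $d(H)\ge r\ge1$, then there is a nonempty $H'\subset H$ with $d(H')\ge d(H)/r$ and $v(H')\le Br^{\eta-1}v(H)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:step} repeatedly as long as the product of the numbers $s$ obtained so far is at most $r/B$. The final product lies in $(r/B,r]$.
\end{proof}

\subsection{Generating the arrangement}

We will generate part of a small subsystem by induction and then let it spread. To ensure that it spreads, we first pass to an extremal subsystem, as Koml\'os and Szemer\'edi \cite{KS} do for graphs.

\begin{prop}\label{prop:goodA}
For $0<\varepsilon<1$ there is a constant $A$ such that every triple system $H$ with $d(H)\ge k\ge1$ is $(\rho(k),t)$-good, where
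\[
\rho(k)=Ak^{\varepsilon-1}\log^3n,\qquad t=O_\varepsilon(\log k\log n).
\]
\end{prop}

\begin{proof}
Put $\eta=\varepsilon/2$, take $B$ from Lemma \ref{lem:step}, and fix $r\ge2$ with $36Br^{-\eta}\le1/2$. If $k\le6r$, then $\rho(k)\ge1$ for $A\ge6r$, and there is nothing to prove. Let $k>6r$ and assume the statement for $k/(6r)$.

Put $\theta=1/\log n<1$. Choose a nonempty $W\subset H$ maximizing $e(W)/v(W)^{1+\theta}$, and write $e=e(W)$ and $v=v(W)$. Then $d(W)\ge kn^{-\theta}\ge k/3$. For a set $K$ of lines of $W$, let $\varphi(K)=|K|/v$, and let $\tau(K)$ be the fraction of the triples of $W$ which meet $K$. By maximality,
\begin{equation}\label{eq:exp}
K\text{ contains at most }\varphi(K)^{1+\theta}e\text{ triples of }W.
\end{equation}
Applying this to the complement of $K$ gives $\tau(K)\ge\varphi(K)$.

\paragraph{Step 1.} Start with $K=\emptyset$. While $\tau(K)<1/r$, the triples of $W$ disjoint from $K$ form a system with $d\ge k/6\ge r$. By Corollary \ref{cor:small}, it has a subsystem with $d\ge k/(6r)$ and at most $Br^{\eta-1}v$ lines. Apply the induction hypothesis to this subsystem and add the resulting set to $K$.

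Before the last addition we had $|K|\le\tau(K)v<v/r$. So we end with $\tau(K)\ge1/r$ and $|K|\le2Br^{\eta-1}v$. The added sets are disjoint and can be generated simultaneously. The number of lines needed for this is at most
\[
2Br^{\eta-1}v\,\rho(k/(6r))\le12Br^{-\eta}\rho(k)v\le\rho(k)v/6.
\]

\paragraph{Step 2.} Put $q=\theta\tau(K)e/(4v)$. Let $K'$ consist of $K$ and of the lines which lie in at least $q$ triples of $W$ meeting $K$. By Lemma \ref{lem:link}, we obtain $K'$ from $K$ in one step, using $O(rv\log^2n/k)$ additional lines.

At most $qv$ of the triples meeting $K$ are not contained in $K'$. Hence \eqref{eq:exp} gives $\varphi(K')^{1+\theta}\ge(1-\theta/4)\tau(K)$. If $\varphi(K')<1/3$, it follows that
\[
\tau(K')\ge\varphi(K')\ge3^\theta(1-\theta/4)\tau(K)\ge(1+\theta/2)\tau(K).
\]
Replace $K$ by $K'$ and repeat. After $O_\varepsilon(\log n)$ repetitions we have $|K|\ge v/3$. The number of additional lines used is $O_\varepsilon(v\log^3n/k)$, which is at most $\rho(k)v/6$ if $A$ is large.

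Altogether we have used at most $\rho(k)v/3\le\rho(k)|K|$ lines. Each stage of the induction adds $O_\varepsilon(\log n)$ steps.
\end{proof}

\begin{thm}\label{thm:A}
Let $\A$ be an arrangement of $n\ge3$ lines in $\CP$, let $\varepsilon>0$, and put $h_\varepsilon=\sum_{L\in\A}(k_L+1)^{\varepsilon-1}$. Then $\A$ is generated by $O_\varepsilon(h_\varepsilon\log^3n)$ lines in $O_\varepsilon(\log^3n)$ steps. Consequently,
\[
N(\A)\le\exp\big(C_\varepsilon h_\varepsilon\log^6n\big).
\]
\end{thm}

\begin{proof}
We may assume $\varepsilon<1$. Let $U$ be the set of lines not yet generated, starting with $U=\A$, and let $u=|U|$. If $\kappa(u)<100$, add all of $U$ to the generating set and stop. Otherwise, apply Lemma \ref{lem:reduce} and Proposition \ref{prop:goodA}, and repeat.

Each round multiplies $u$ by at most $3/4$ and takes $O_\varepsilon(\log^2n)$ steps. The number of lines it uses is $O_\varepsilon(\log^3n)$ times
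\[
u(\kappa(u)+1)^{\varepsilon-1}\le4\sum_{u/4<i\le\lceil u/2\rceil}(k_i+1)^{\varepsilon-1}.
\]
Each index $i$ occurs on the right in a bounded number of rounds. This proves the first assertion, and the second follows from Lemma \ref{lem:count}.
\end{proof}

\section{Arrangements with linearly many multiple points on each line}

The factor $k^\varepsilon$ above arises because a constant is lost at every scale. To prove \eqref{eq:B}, we construct the partitions at all scales together.

Fix $0<\delta\le1$ and a nonempty triple system $H$ with $v=v(H)$ and $e(H)\ge\delta v^2$. Put $\Lambda=C_0\delta^{-1}\log n$, where $C_0$ is a large absolute constant. We write $x\lesssim y$ if $x\le\Lambda^Cy$ for an absolute constant $C$.

\subsection{Nested partitions}

For $Y\subset H$, let $I_Y(F)$ be the space of real polynomials on $\R^4$ of degree at most $F$ which vanish on $Y$. Let $r_Y(F)$ be its codimension among all polynomials of degree at most $F$, and let $V_Y(F)\subset\C^4$ be its zero set. Let $F\ge1$. If $I_Y(F)=0$, then $r_Y(F)\ge cF^4$. Otherwise, let $g$ be the greatest common divisor of the elements of $I_Y(F)$. Counting multiples of $g$ gives
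\begin{equation}\label{eq:gcd}
r_Y(F)\ge c\deg(g)F^3,\qquad V_Y(F)=\{g=0\}\cup\Sigma,
\end{equation}
where $\Sigma$ has dimension at most 2 and is defined by polynomials of degree at most $F$.

\begin{lemma}\label{lem:tools}
Let $X\subset H$.
\begin{enumerate}
\item[(a)] Suppose that $0<t\le|X|$ and that $r_Y(F)>M$ for all $Y\subset X$ with $|Y|\ge t$, where $M$ is an integer. Then any $M$ subsets of $X$ are bisected by a polynomial of degree at most $F$ which vanishes on fewer than $t$ triples of $X$.
\item[(b)] Suppose that $X$ is divided into parts of size at most $v^2/M$, and that two lines are selected in each triple. Let $x$ be the sum, over the parts, of the number of lines selected in the part. Then $|X|\le xv/\sqrt M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A general $(M+1)$-dimensional space of polynomials of degree at most $F$ meets each of the finitely many spaces $I_Y(F)$ with $|Y|\ge t$ trivially. Apply Theorem \ref{thm:gk}(a) to it.

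(b) A part with $m$ selected lines has at most $\min(m^2,v^2/M)\le mv/\sqrt M$ triples.
\end{proof}

\begin{prop}\label{prop:nested}
There are $H'\subset H$ with $|H'|\gtrsim v^2$, an integer $J\ge0$ with $v\lesssim2^J\le v$, and successively finer partitions $\mathcal P_0,\dots,\mathcal P_J$ of $H'$ such that
\begin{enumerate}
\item each part of $\mathcal P_j$ has at most $v^2/4^j$ triples;
\item each line occurs in $\lesssim2^j$ parts of $\mathcal P_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to a subsystem all of whose large subsets have a large Hilbert function, and then bisect it repeatedly.

\paragraph{Step 1: a hypersurface.}
Choose a nonconstant real polynomial maximizing the ratio of the number of triples on which it vanishes to its degree. Remove these triples, and repeat until none are left. The ratios are nonincreasing and lie in $[1,v^2]$. So for some $\lambda$, the stages with ratio in $[\lambda,2\lambda)$ remove a set $X$ of at least $v^2/\Lambda$ triples.

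Let $D$ be the sum of the degrees used in these stages. Then a square-free polynomial $f$ of degree at most $D$ vanishes on $X$. Also $2\lambda\le2|X|/D\le v^2/D$. The maximality of the first of these ratios shows that
\begin{equation}\label{eq:robust}
\text{a nonzero polynomial of degree $d$ vanishes on at most $dv^2/D$ triples of $X$.}
\end{equation}
Some nonzero polynomial of degree $O(\sqrt v)$ vanishes on all of $X$. Hence $D\lesssim\sqrt v$.

\paragraph{Step 2: a surface.}
Put $E=TD$, where $T$ is a sufficiently large fixed power of $\Lambda$. We claim that a set $X_1\subset X$ of at least $v^2/\Lambda^4$ triples lies on a variety $\Sigma$ of dimension at most 2 defined by polynomials of degree at most $E$.

Suppose not. Then the set $X'\subset X$ of triples at which $\nabla f\ne0$ has at least $v^2/(2\Lambda)$ elements. In each of them we can select two lines on which $f$ does not vanish identically.

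Let $Y\subset X'$ have at least $v^2/\Lambda^3$ elements. Either $I_Y(E)=0$, or the polynomial $g$ in \eqref{eq:gcd} vanishes on half of $Y$ and so has degree at least $D/(2\Lambda^3)$ by \eqref{eq:robust}. In both cases $r_Y(E)>M$, for a power of two $M\ge cT^3D^4/\Lambda^3$ independent of $Y$. In particular $M\le v^2$.

Bisect $X'$ successively $\log_2M$ times by Lemma \ref{lem:tools}(a), discarding the triples on which a bisecting polynomial vanishes. At least $v^2/(4\Lambda)$ triples remain, in parts of size at most $v^2/M$. A selected line has all its centers on the curve cut out by $f$. By Theorem \ref{thm:cross} it occurs in $O(DE\log n)$ parts. Lemma \ref{lem:tools}(b) now gives $\sqrt M\le C\Lambda TD^2\log n$, and so $T\le C\Lambda^7$. This contradicts the choice of $T$.

\paragraph{Step 3: the Hilbert function.}
Put $t=v^2/\Lambda^6$. By B\'ezout's theorem, at most $E^2$ of the planes $\widehat L$ lie in $\Sigma$.

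If $E^2\le v/(2\Lambda^4)$, let $X_2$ consist of the triples of $X_1$ containing none of these lines, and put $F_*=t/(100vE)$. For each line $L$ of $X_2$, the centers on $L$ then lie on a curve $\Gamma_L\subset\widehat L$ of degree at most $E$. If $E^2>v/(2\Lambda^4)$, put $X_2=X_1$ and $F_*=D$. In both cases $|X_2|\ge v^2/(2\Lambda^4)$ and $F_*\gtrsim v/D$.

Put $\mu(F)=\min(F^2,DF)$. Since $D\lesssim\sqrt v$, we have $\mu(F_*)\gtrsim v$. We claim that
\begin{equation}\label{eq:hilb}
r_Y(F)\gtrsim\mu(F)^2\qquad\text{whenever }Y\subset X_2,\ |Y|\ge t,\ 1\le F\le F_*.
\end{equation}
By \eqref{eq:robust}, no nonzero polynomial of degree less than $D/\Lambda^6$ vanishes on $Y$. This proves \eqref{eq:hilb} for $F\le D$. The claim is trivial for $F<16$. So assume $F>D$ and $F\ge16$. In particular the curves $\Gamma_L$ are defined.

Let $G\le F$. Call a triple of $Y$ \emph{$G$-exceptional} if, for one of its lines $L$, its center lies on no component of $\Gamma_L$ contained in $V_Y(G)$. By B\'ezout's theorem there are at most $vEG\le t/100$ such triples.

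Consider the local dimensions of $V_Y(F/16)\supset V_Y(F/4)\supset V_Y(F)$ at the center of a triple which is not $F$-exceptional. All three are positive. So either the first is at least 3, or two consecutive ones both equal 2 or both equal 1. Therefore one of the following cases holds on a set $Y'\subset Y$ of at least $t/6$ triples, with the same $G\in\{F/4,F\}$ for all of them.

\emph{Case 1: $V_Y(F/16)$ has local dimension at least 3.}
By \eqref{eq:gcd} and \eqref{eq:robust}, or directly if $I_Y(F/16)=0$, we get $r_Y(F)\gtrsim DF^3\ge D^2F^2$.

\emph{Case 2: $V_Y(G/4)$ and $V_Y(G)$ both have local dimension 2.}
Let $W$ be the union of the 2-dimensional components of $V_Y(G)$ through the centers of $Y'$, and let $\Delta=\deg W$. These are also components of $V_Y(G/4)$. Hence $r_Y(F)\ge r_W(\lfloor G\rfloor)\ge c\Delta F^2$ by Theorem \ref{thm:hilb}(b). By Theorem \ref{thm:hilb}(a), a nonzero polynomial of degree $O(\sqrt\Delta)$ vanishes on $W$. Applying \eqref{eq:robust} to its real or imaginary part gives $\Delta\gtrsim D^2$, as required.

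\emph{Case 3: $V_Y(G/4)$ and $V_Y(G)$ both have local dimension 1.}
Define $W$ and $\Delta$ in the same way with the 1-dimensional components. Then $r_Y(F)\ge c\Delta F$. Since $DF\le v$, it suffices to show that $\Delta\gtrsim Dv$.

Remove the $G$-exceptional triples from $Y'$. Let $c_L\le E$ be the total degree of the components of $\Gamma_L$ contained in $W$. They contain the centers of all remaining triples containing $L$. Two planes $\widehat L$ share no curve, so $\sum c_L\le\Delta$.

Put $d=\lfloor D/(20\Lambda^6)\rfloor$. Partition $Y'$ by Theorem \ref{thm:gk}(b) with degree $d$, or leave it in one part if $d=0$. By \eqref{eq:robust}, we lose at most $t/20$ triples. The parts have size $\lesssim v^2/D^4$, and $L$ occurs in $O(c_L(c_L+d))\lesssim c_LD$ of them. Lemma \ref{lem:tools}(b) gives $v^2\lesssim\Delta D\cdot v/D^2$. This proves \eqref{eq:hilb}.

\paragraph{Step 4: the partitions.}
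Fix an absolute constant $b>0$ such that $r_Y(F)>\Lambda^{-b}\mu(F)^2$ in \eqref{eq:hilb}. For $i\ge1$, define $F_i\ge1$ by $\mu(F_i)^2=\Lambda^b2^i$. Let $J$ be maximal with $F_{2J}\le F_*$, or $J=0$ if there is no such index. Then $2^J\gtrsim v$. Also $2^J\le v$, because $r_Y(F)\le v^2$.

For $i=1,\dots,2J$, use Lemma \ref{lem:tools}(a) to bisect the at most $2^{i-1}$ current parts of $X_2$ by a polynomial of degree at most $F_i$. Let $H'$ consist of the triples on which none of these polynomials vanishes. Then $|H'|\ge|X_2|-2Jt\gtrsim v^2$.

Let $\mathcal P_j$ be given by the signs of the first $2j$ polynomials. Its parts have the required size. For $j\ge1$, the product of these polynomials has degree $\lesssim F_{2j}$. Apply Theorem \ref{thm:cross} to the plane $L$ if $F_{2j}\le D$, and to the curve $\Gamma_L$ otherwise. It shows that $L$ occurs in $\lesssim\mu(F_{2j})\lesssim2^j$ parts.
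\end{proof}

\subsection{Generating the arrangement}

\begin{prop}\label{prop:goodB}
The system $H$ is $(\rho,t)$-good with $\rho\lesssim1/v$ and $t\le\log_2n$.
\end{prop}

\begin{proof}
Take the partitions of Proposition \ref{prop:nested}, and put $d_j=2^{-j}v/\Lambda^a$ for a large absolute constant $a$. Whenever a line occurs in a part of some $\mathcal P_j$ but in fewer than $d_j$ of its triples, delete these triples from $H'$. Each pair consisting of a line and a part causes at most one deletion. So at most $(J+1)\Lambda^{C-a}v^2<|H'|$ triples are deleted.

Choose a surviving triple, and let $H_j$ be what is left of its part in $\mathcal P_j$. Then $H_0\supset\dots\supset H_J$, and each line of $H_j$ lies in at least $d_j$ triples of $H_j$. Therefore
\[
d_j\le v(H_j)\le 3v^24^{-j}/d_j\lesssim d_j.
\]

We generate sets $K_j$ of lines of $H_j$ with $|K_j|\ge d_j/6$, by descending induction on $j$. Let $K_J$ consist of all lines of $H_J$; there are $\lesssim1$ of them. Given $K=K_{j+1}$, at least $|K|d_j/3$ triples of $H_j$ meet $K$. Put $q=|K|d_j/(6v(H_j))$, so that $q\gtrsim v(H_j)$. Let $K_j$ consist of $K$ and of the lines lying in at least $q$ of these triples. By Lemma \ref{lem:link}, we obtain $K_j$ in one step using $\lesssim1$ additional lines.

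At least $|K|d_j/6$ triples meet $K$ and are contained in $K_j$. Each is determined by one line of $K$ and one other line of $K_j$, so there are at most $|K||K_j|$ of them. Hence $|K_j|\ge d_j/6$.

In the end, $\lesssim1$ lines generate the set $K_0$ of size $\gtrsim v$ in $J$ steps.
\end{proof}

\begin{thm}\label{thm:B}
There is an absolute constant $C$ such that every arrangement $\A$ of $n\ge3$ lines in $\CP$ is generated by at most $(h(\A)\log n)^C$ lines in $O(\log^2n)$ steps, and
\[
N(\A)\le\exp\big((h(\A)\log n)^C\big).
\]
\end{thm}

\begin{proof}
Put $h=h(\A)$. Since $k_L\le(n-1)/2$, we have $h\log n\ge3/2$, so constant factors can be absorbed in the exponent. We proceed as in the proof of Theorem \ref{thm:A}. With $\kappa=\kappa(u)$, the definition of $h$ gives $u\le2(\kappa+1)h$.

If $\kappa<100$, then $u\le200h$, and we add all of $U$ to the generating set. Otherwise, a triple system on $U$ with $d\ge\kappa/100$ has $e\ge v^2/(400h)$ and $v\ge\kappa/100$. By Proposition \ref{prop:goodB} with $\delta=1/(400h)$, Lemma \ref{lem:reduce} applies with $\rho\lesssim1/\kappa$. Each of the $O(\log n)$ rounds therefore uses $\lesssim u/\kappa\lesssim1$ lines and $O(\log n)$ steps. Lemma \ref{lem:count} completes the proof.
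\end{proof}

A 3-net has $k_L\ge n/3$ for all $L$, so $h(\A)\le3$. The theorem also applies to the following classes.

\begin{cor}\label{cor:classes}
Suppose that $\A$ has no point of multiplicity greater than $m$, and that one of the following holds:
\begin{enumerate}
\item $\A$ has no double point;
\item the monodromy acts nontrivially on the first complex cohomology of the Milnor fiber of $\A$;
\item $L(\A)$ has both a free and a non-free realization.
\end{enumerate}
Then $N(\A)\le\exp((m\log n)^C)$.
\end{cor}

\begin{proof}
It suffices to show that $h(\A)=O(m^2)$. In the first case $k_L\ge(n-1)/(m-1)$.

In the second case we may assume that $\A$ is not a pencil. The eigenvalues then have order at most 5 by \cite{XYZ}, so one of them has order a power of a prime $p$. By the modular bound (see \cite{PS}), there is a nonconstant coloring $\A\to\mathbb F_p$ with the following property. The colors at a point have sum zero if $p$ divides its multiplicity, and are equal otherwise. In particular, at no intersection point do all lines but exactly one have the same color.

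Let $L\in\A$, and let $w\ge1$ be the number of lines whose color differs from that of $L$. They meet $L$ at multiple points, so $k_L\ge w/m$. Any one of them meets the other $n-w$ lines in at least $(n-w)/m$ points, and each of these points lies on another of the $w$ lines. Hence $w\ge n/(m+1)$.

In the third case, let $(1,a,b)$ with $a\le b$ be the exponents. By \cite{Abe}, every line has at most $a+1$ or exactly $b+1$ intersection points, and a line with exactly $a+1$ or $b+1$ points would force all realizations to be free. So every line has at most $a\le(n-1)/2$ intersection points. This gives $k_L\ge(n-1)/(2m)$.
\end{proof}

\section{Arrangements with many topological types}

We now show that the bounds are nearly attained, even by the number of topological types. The invariant used is the linking invariant of Artal Bartolo, Florens and Guerville-Ball\'e \cite{AFG}, which we compute directly.

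\begin{thm}\label{thm:lower}
Let $p\ge5$ be a prime and $b\ge1$. There is a lattice of $n=(6p-1)(b+1)$ lines, each with at least $p$ multiple points, whose realizations have at least $((p-1)/2)^b$ topological types.
\end{thm}

\begin{proof}
Let $\zeta=\exp(2\pi\sqrt{-1}/p)$. Let $\mathcal F$ be the arrangement $(x^p-y^p)(y^p-z^p)(z^p-x^p)=0$, in which every line has $p+1$ multiple points. Put $\mathcal B=\mathcal F\cup\{L_\infty\}$, where $L_\infty=\{z=0\}$, and write $P_a=\{x=\zeta^ay\}$. For $a\not\equiv0\pmod p$, the substitution $\zeta\mapsto\zeta^a$ gives an automorphism of $L(\mathcal B)$ which fixes $L_\infty$ and $P_0$ and sends $P_1$ to $P_a$.

To \emph{glue} an arrangement to another along chosen lines, move it by a general projective transformation which identifies these lines. All new intersections are double points, so the resulting lattice depends only on the two marked lattices.

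Let $1\le a_1,\dots,a_b\le(p-1)/2$, and take copies $\mathcal B_1,\dots,\mathcal B_b$ of $\mathcal B$. Glue the line $L_\infty$ of $\mathcal B_{i+1}$ to the line $P_{a_i}$ of $\mathcal B_i$. Then glue a copy of $\mathcal F$, along its line $P_0$, to each of the following lines: $P_0$ in every $\mathcal B_i$, $L_\infty$ in $\mathcal B_1$, and $P_{a_b}$ in $\mathcal B_b$. The result has $(6p-1)(b+1)$ lines, each with at least $p$ multiple points. Its lattice does not depend on the $a_i$. We show that its topological type determines them.

A homeomorphism of pairs induces an isomorphism of the incidence graphs of lines and multiple points. The copies of $\mathcal B$ and $\mathcal F$ are the maximal 2-connected subgraphs, and the two kinds have different numbers of lines. Within $\mathcal B$, the line $L_\infty$ is the only one with two multiple points. Moreover, $\mathcal B_1$ is the only copy whose line $L_\infty$ lies in no other copy of $\mathcal B$. By induction along the chain, the homeomorphism respects each $\mathcal B_i$, its line $L_\infty$, and the pair of its other glued lines $\{P_0,P_{a_i}\}$.

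Fix $i$, put $a=a_i$, and use the coordinates of $\mathcal B_i$. Let $Z$ be the curve $(x^p-z^p)(y^p-z^p)=0$. It consists of the two pencils of other lines of $\mathcal B$ through the multiple points of $L_\infty$, so it is respected too. The function
\[
\phi=\frac{x^p-z^p}{y^p-z^p}
\]
defines a class in $H^1(\CP\setminus Z,\mathbb Z)$, with value $1$ on the meridians of one pencil and $-1$ on those of the other. The homeomorphism sends meridians to meridians up to sign. The signs agree, because the only relation among the meridians is that their sum is zero. Hence the class of $\phi$ is preserved up to sign.

The vertices of the triangle $P_0\cup L_\infty\cup P_a$ lie outside $Z$. Take any loop in $\CP\setminus Z$ formed by one path in each side between its two vertices. On $P_0$ and $P_a$ we have $\phi=1$. On $L_\infty$ we have $\phi=(x/y)^p$, and $x/y$ runs between $1$ and $\zeta^a$. So the winding number of $\phi$ along the loop is $\pm a$ modulo $p$, whatever paths are chosen. The homeomorphism carries such loops to such loops. Therefore $\pm a_i\bmod p$, and hence $a_i$, is an invariant.
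\end{proof}

In these examples $h(\A)\le6(b+1)$. For fixed $b$, the number of topological types is at least of order $n^b$, so \eqref{eq:B} fails for every $C<1$. Choosing a prime $p\ge5$ between $k$ and $2k$ and using Theorem \ref{thm:A}, we reach the following conclusion.

\begin{cor}
Let $k\ge3$ and $n\ge24k$. Let $T(n,k)$ be the largest number of topological types with a common lattice of at most $n$ lines, each of which has at least $k$ multiple points. Then, for every $\varepsilon>0$,
\[
c\,\frac nk\log k\ \le\ \log T(n,k)\ \le\ C_\varepsilon\,\frac nk\,k^{\varepsilon}\log^6n.
\]
The same inequalities hold for the largest number of connected, or of irreducible, components of the moduli space.
\end{cor}

\end{document}
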